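\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The cycle map and the Euler form]{Injectivity of the cycle map for finite W-algebras via the Euler form}
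\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in characteristic zero, of Dodd's theorem that the
cycle map embeds the Grothendieck group of finite dimensional modules over a
finite W-algebra, at a regular integral central character, equivariantly into
the top homology of a Springer fibre. The main point is that semisimplicity of
the group algebra of the Weyl group forces the Euler form to be nondegenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite $W$-algebra $U(\g,e)$, studied by Premet \cite{P} and by Gan and
Ginzburg \cite{GG}, quantizes the Slodowy slice through a nilpotent element $e$
of a complex semisimple Lie algebra $\g$. Its finite dimensional modules are
governed by Springer theory. Fix a regular integral central character
$\lambda$, and let $U^{\lambda}(\g,e)$ be the corresponding quotient. A finite
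dimensional module over this algebra localizes to a sheaf supported on the
Springer fibre $\cB_e$, and so has a characteristic cycle in
$H_{top}(\cB_e,\Q)$.

The Weyl group $W$ acts on this homology group by Springer's construction, and
on the Grothendieck group of finite dimensional modules by wall-crossing
functors. Our subject is the main theorem of Dodd's paper \cite{D}.

\begin{thm}\label{thm:main}
The cycle map
\[
cc:K_{\Q}(mod^{f.d.}(U^{\lambda}(\g,e)))\to H_{top}(\cB_e,\Q)
\]
is injective and $W$-equivariant.
\end{thm}

The resulting bound on the number of simple modules was also obtained by
Etingof and Schedler \cite{ES}. Dodd proves the theorem by reduction mod $p$.
He develops a localization theory for modular $W$-algebras, splits the Azumaya
algebras that arise, and appeals to the work of Bezrukavnikov and Mirkovi\'c
\cite{BM} on Lusztig's conjectures. Losev and Ostrik \cite[\S7]{LO}, who
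determine the image of $cc$, sketch a variant which combines reduction mod $p$
with results of Lusztig; see \cite{BL2} for non-integral central characters.
Dhillon and F{\ae}rgeman \cite{DF} obtain the embedding into the Springer
representation in characteristic zero, using categorical traces, character
sheaves and a theory of singular support for categorical representations. An
unpublished injectivity theorem of Baranovsky and Ginzburg is reported in
\cite{BL1}.

Our main tool is the Euler form
$\langle N,N'\rangle=\sum_k(-1)^k\dim\Ext^k(N,N')$. By Riemann--Roch it depends
only on the cycles of $N$ and $N'$, so $cc$ is injective as soon as the form is
nondegenerate. We show that its Gram matrix is the matrix of an element
$b\in\Z W$. Since $\Q W$ is semisimple, $bxb=b$ for some $x\in\Q W$, and this
$x$ turns out to invert the Gram matrix. Equivariance is a separate calculation
with a $\mathbb{P}^1$-bundle.

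Apart from the construction of $cc$, the representation theory that we quote
consists of Skryabin's equivalence, Beilinson--Bernstein localization, and
Theorems \ref{thm:BG} and \ref{thm:L} below. The deepest input is Theorem
\ref{thm:L}, a result of Losev on two-sided ideals which predates \cite{D} and
involves neither cycles nor the Weyl group. No result proved in \cite{D} is
used.

The new step is Proposition \ref{prop:dual}. The idea of letting Harish-Chandra
bimodules act on finite dimensional modules is central to \cite{LO}, and our
proposition is in the spirit of Lusztig's isomorphism between $\Q W$ and the
asymptotic Hecke algebra, although we need no cell theory. The other steps adapt
known arguments, which we give in full. The index formula of section 5 is a form
of the one in \cite[Chapter 7]{KS} and \cite[\S6.2]{BPW}. Section 6 combines
the description of intertwining functors in \cite{BB2} with Laumon's direct
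image formula \cite{La}; compare \cite{KT} and \cite[\S6]{BPW}.

\section{Finite W-algebras}

Let $G$ be the simply connected group with Lie algebra $\g$, and put $U=U(\g)$.
Complete $e$ to an $\mathfrak{sl}_2$-triple. This gives a cocharacter $\gamma$
of $G$, a grading $\g=\bigoplus\g(i)$, and the Slodowy slice $S\subset\g^*$
through the point $\chi$ corresponding to $e$. Let
$\m=l\oplus\bigoplus_{i\le-2}\g(i)$, where $l\subset\g(-1)$ is Lagrangian, and
let $M\subset G$ be the unipotent group with Lie algebra $\m$. We set
\[
\m_\chi=\{y-\chi(y)\mid y\in\m\},\qquad Q=U/U\m_\chi,\qquad
\cW=U(\g,e)=Q^{M}.
\]
The Kazhdan filtration, in which $\g(i)$ has degree $i+2$, satisfies
$\gr\cW=O(S)$. This algebra is positively graded, with vertex $\chi$.

A $U$-module is \emph{Whittaker} if $\m_\chi$ acts on it locally nilpotently.
Skryabin's theorem \cite[Appendix]{P} says that $N\mapsto Q\otimes_{\cW}N$ is
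an equivalence from $\cW$-modules to Whittaker modules. It respects the action
of the center of $U$.

We take $\lambda$ to be a dominant integral weight, and use the same letter for
the central character of the simple $U$-module of highest weight $\lambda$. Let
$U^\lambda$ and $A=U^\lambda(\g,e)$ be the quotients of $U$ and $\cW$ at this
character, and let $K=K_{\Q}(mod^{f.d.}(A))$. Finite dimensional $\cW$-modules
with generalized central character $\lambda$ also have classes in $K$, since
their composition factors are $A$-modules.

\subsection{Translation Functors}

On $U$-modules with generalized central character $\lambda$, a
\emph{projective functor} is a direct summand of a functor
$\mathrm{pr}_\lambda(V\otimes-)$, where $V$ is a finite dimensional
$\g$-module. Projective functors are exact and commute with direct sums. They
preserve Whittaker modules, so they act on $\cW$-modules through Skryabin's
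equivalence, and there they preserve finite dimensionality \cite{Go}.

Let $\cH$ be the category of finitely generated $(U,U^\lambda)$-bimodules which
have a locally finite adjoint action of $\g$ and generalized central character
$\lambda$ on the left. Projective functors act on $\cH$ through the left module
structure.

\begin{thm}[Bernstein--Gelfand {\cite[\S\S3, 5]{BG}}]\label{thm:BG}
1) The split Grothendieck ring of projective functors is $\Z W$. The
wall-crossing functor $\theta_s$ of a simple reflection $s$ has class $1+s$.

2) The category $\cH$ is equivalent to the block of category $\mathcal O$ with
central character $\lambda$, and its projective objects are the bimodules
$\theta(U^\lambda)$, with $\theta$ a projective functor. In particular, every
object of $\cH$ has finite length and a finite resolution by such bimodules.
\end{thm}

By 1), the rule $[\theta]\cdot[N]=[\theta N]$ defines an action of $W$ on $K$.
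This is the action in Theorem \ref{thm:main}. The same rule makes $W$ act on
$K_{\Q}(\cH)$.

\subsection{Restriction of Bimodules}

For $B\in\cH$ the module $B\otimes_UQ$ is Whittaker. We may therefore define a
$(\cW,A)$-bimodule $B_\dagger$ by
\[
B\otimes_UQ\cong Q\otimes_{\cW}B_\dagger,\qquad\text{that is,}\qquad
B_\dagger=(B/B\m_\chi)^{\mathrm{ad}\,\m}.
\]
By construction $(U^\lambda)_\dagger=A$ and
$(\theta B)_\dagger=\theta(B_\dagger)$.

The centralizer $C\subset G$ of the $\mathfrak{sl}_2$-triple acts on $A$ by
automorphisms, and its identity component preserves every two-sided ideal
\cite[\S\S1.1--1.2]{L}. Thus each finite dimensional simple $A$-module has a
finite $C$-orbit.

\begin{thm}[Ginzburg, Losev]\label{thm:L}
1) The functor $B\mapsto B_\dagger$ is exact.

2) If $J\subset A$ is a $C$-stable two-sided ideal of finite codimension, then
$A/J\cong(U^\lambda/I)_\dagger$ for some two-sided ideal $I\subset U^\lambda$.
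\end{thm}

For 1), see \cite[\S4]{Gi} and \cite[\S1.3]{L}. Part 2) is
\cite[Theorems 1.2.2 and 1.3.1(1)]{L}. The functor used there is identified
with the one above in \cite[\S3.5]{L}.

\section{The Cycle Map}

Let $\cB$ be the flag variety and $\mu:T^*\cB\to\g^*$ the moment map. Put
\[
X=\mu^{-1}(S),\qquad\Sigma=\mu^{-1}(\chi+\m^\perp),\qquad
\cB_e=\mu^{-1}(\chi),\qquad\Lambda=M\cdot\cB_e.
\]
The variety $\cB_e$ is projective, of pure dimension $d$, say. The variety $X$
is smooth of dimension $2d$, and the action map $M\times X\to\Sigma$ is an
isomorphism \cite[\S2]{Gi}. Let $p:\Sigma\to X$ be the projection. The
components of $\cB_e$ form a basis of $H_{top}(\cB_e,\Q)$, and $p^*$ identifies
this space with the space of top dimensional cycles on
$\Lambda\cong M\times\cB_e$.

We recall the quantization of $X$ from \cite{DK}. Let $\cD^\lambda$ be the
sheaf of differential operators on the line bundle $O(\lambda)$, whose sections
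form the simple module of highest weight $\lambda$. We write $U_t$ and $A_t$
for the Rees algebras of $U^\lambda$ and $A$ with respect to the Kazhdan
filtration; the parameter $h$ of \cite{D} is $t^2$. Let
$\cD_t\subset\cD^\lambda[t]$ be generated by $O_{\cB}[t]$ and $t^2$ times the
operators of order at most one, so that $\cD_t/t=O_{T^*\cB}$. There is a
homomorphism
\begin{equation}\label{eq:twist}
U_t\to\Gamma(\cD_t),\qquad t^{i+2}y\mapsto t^2y\quad(y\in\g(i)).
\end{equation}
It is the usual map, twisted by $\mathrm{Ad}\,\gamma(t)^{-1}$. The quotient
$\cQ$ of $\cD_t$ by the left ideal generated by the $t^2y-\chi(y)$, $y\in\m$,
is a $(\cD_t,A_t)$-bimodule.

Completing $t$-adically and localizing on $T^*\cB$ gives a sheaf of algebras
$\widehat\cD_t$, flat over $\cD_t$. For a coherent $\cD_t$-module $\cF$ we put
$\widehat\cF=\widehat\cD_t\otimes_{\cD_t}\cF$. The sheaf $\widehat\cQ$ has no
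$t$-torsion, and $\widehat\cQ/t=O_\Sigma$. The quantization of $X$ is
$\cA=(p_*\widehat\cQ)^M$. It is a complete, $t$-torsion free sheaf of algebras
which acts on $\widehat\cQ$ on the right, and
\begin{equation}\label{eq:sections}
\cA/t=O_X,\qquad R\Gamma(X,\cA)=\widehat{A}_t.
\end{equation}

Let $\cF$ be a coherent module over $\cA$ or over $\cD_t$, and suppose that
$\cF/t\cF$ is supported on a closed subset $Z$. By the Artin--Rees lemma, the
subquotients of $\cF$ have the same property. Define
\[
\sigma(\cF)=[\cF/t\cF]-[\ker(t|\cF)]\in K_0(Z),
\]
in the Grothendieck group of coherent sheaves supported on $Z$. This class is
additive, by the snake lemma, and it is zero when $t\cF=0$. Hence it vanishes on
torsion modules and depends only on $\cF[t^{-1}]$. It equals $[\cF'/t\cF']$ for
any \emph{lattice} $\cF'$, that is, any coherent submodule of $\cF[t^{-1}]$
with $\cF'[t^{-1}]=\cF[t^{-1}]$. If $E$ is a bounded complex with coherent
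cohomology whose derived reduction mod $t$ is supported on $Z$, then the long
exact sequence for multiplication by $t$ gives
\begin{equation}\label{eq:sigma}
[E\otimes^L_{\C[t]}\C]=\sum_j(-1)^j\sigma(H^j(E)).
\end{equation}
When $Z$ is $\cB_e$ or $\Lambda$, we write $CC(\cF[t^{-1}])$ for the cycle of
dimension $\dim Z$ determined by $\sigma(\cF)$.

For a finitely generated $A$-module $N$, set
$\Loc(N)=\cA[t^{-1}]\otimes_AN$. If $N_t$ is the Rees module of a good
filtration, then $\Loc(N)$ is obtained by inverting $t$ in
$\cA\otimes_{A_t}N_t$. The reduction of the latter mod $t$ is
$O_X\otimes_{\gr A}\gr N$, which is supported on $\cB_e$ when $N$ is finite
dimensional. In that case we define
\[
cc(N)=CC(\Loc(N))\in H_{top}(\cB_e,\Q).
\]
Part 1) of Lemma \ref{lem:compare} below shows that $cc$ is additive.

\begin{rem}
In \cite{D} the module $\cA\otimes_{A_t}N_t$ is treated as flat over the
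parameter, and its reduction is used directly. When it is flat, this is the
definition above. In general the torsion has to be discarded, as we have done.
Otherwise all one dimensional modules would have the cycle of the scheme
$\mu^{-1}(\chi)$, and there are two such modules for $\lambda=0$ and $e$
subregular in $\mathfrak{sl}_3$.
\end{rem}

\subsection{Comparison with $D$-modules}

By the Beilinson--Bernstein theorem \cite{BB1}, quasi-coherent
$\cD^\lambda$-modules have no higher cohomology, and $\Gamma$ is an equivalence
between them and $U^\lambda$-modules. So the functor
\[
\cM(N)=\cD^\lambda\otimes_U(Q\otimes_{\cW}N)
\]
is exact on $A$-modules. For a $\cD^\lambda$-module $\cM$, let $\cM^\gamma$ be
the translate of $\cM[t^{\pm1}]$ by the element $\gamma(t)^{-1}$ of
$G(\C[t^{\pm1}])$. It is a module over
$\cD^\lambda[t^{\pm1}]=\cD_t[t^{-1}]$.

\begin{lem}\label{lem:compare}
1) The functor $\Loc$ is exact on finitely generated $A$-modules.

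2) If $N$ is finite dimensional, then the reductions of the lattices in
$\cM(N)^\gamma$ are supported on $\Lambda$, and $CC(\cM(N)^\gamma)=p^*cc(N)$.
\end{lem}

\begin{proof}
The sheaf $\widehat\cQ$ is complete and torsion free, and its reduction
$O_\Sigma$ is faithfully flat over $p^{-1}O_X$. By the local criterion for
flatness \cite[\S1.6]{KS}, the functor
$p^\#=\widehat\cQ\otimes_{p^{-1}\cA}p^{-1}(-)$ is exact and faithful on
coherent modules. On modules killed by $t$ it is $p^*$.

Put $\cF=\cQ\otimes_{A_t}N_t$. By \eqref{eq:twist} and associativity of tensor
products,
\[
\cF[t^{-1}]=\cM(N)^\gamma,\qquad\widehat\cF=p^\#(\cA\otimes_{A_t}N_t).
\]
Thus $p^\#\Loc(N)=\widehat\cD_t\otimes_{\cD_t}\cM(N)^\gamma$ is exact in $N$,
which gives 1). The functor $\cF\mapsto\widehat\cF$ is exact and does not
change the coherent sheaves $\cF/t\cF$ and $\ker(t|\cF)$. These sheaves are
therefore the pullbacks under $p$ of the corresponding sheaves for
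$\cA\otimes_{A_t}N_t$, which gives 2).
\end{proof}

\section{The Euler Form}

For finite dimensional $A$-modules $N$ and $N'$ we put
\[
\langle N,N'\rangle=\sum_k(-1)^k\dim\Ext^k_A(N,N').
\]
The first step of the next proof shows that this sum is finite for simple $N'$,
and hence for all $N'$. It therefore defines a bilinear form on $K$.

\begin{prop}\label{prop:dual}
Let $\{L_1,\dots,L_n\}$ be a $C$-stable set of pairwise non-isomorphic finite
dimensional simple $A$-modules. Then there is an $x\in\Q W$ such that
\[
\langle x[L_j],[L_i]\rangle=\delta_{ij}\qquad\text{for all }i,j.
\]
\end{prop}

\begin{proof}
The intersection $J$ of the annihilators of the $L_i$ is $C$-stable, and
$A/J=\bigoplus_iL_i\otimes L_i^*$. By Theorem \ref{thm:L} there is a $B\in\cH$
with
\[
B_\dagger=\bigoplus_iL_i\otimes L_i^*.
\]
By Theorem \ref{thm:BG} there is a resolution
\[
0\to\theta_r(U^\lambda)\to\dots\to\theta_0(U^\lambda)\to B\to0.
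\]
Put $b=\sum_k(-1)^k[\theta_k]\in\Z W$, so that $[B]=b[U^\lambda]$ in
$K_{\Q}(\cH)$.

\emph{Step 1: $b$ acts on $K$ by the Gram matrix.} Applying $\dagger$, we get a
resolution of $B_\dagger$ by the bimodules $\theta_k(A)$. Since $\theta_k$ is
exact and commutes with direct sums, $\theta_k(A)\otimes_AN=\theta_k(N)$ for
every $A$-module $N$. In particular $\theta_k(A)$ is flat over $A$. For finite
dimensional $N$ we obtain a bounded complex $\theta_\bullet(N)$ of finite
dimensional $\cW$-modules, with homology
\[
\Tor^A_k(B_\dagger,N)=\bigoplus_iL_i\otimes\Tor_k^A(L_i^*,N).
\]
The dual of $\Tor^A_k(L_i^*,N)$ is $\Ext^k_A(N,L_i)$. Taking Euler
characteristics, we find
\begin{equation}\label{eq:gram}
b\,u=\sum_i\langle u,[L_i]\rangle\,[L_i]\qquad\text{for all }u\in K.
\end{equation}

\emph{Step 2: inverting $b$.} Since $\Q W$ is semisimple, the right ideal
$b\,\Q W$ is generated by an idempotent $bx$, and then $bxb=b$. Hence
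\begin{equation}\label{eq:regular}
bx[B]=bxb[U^\lambda]=b[U^\lambda]=[B]\qquad\text{in }K_{\Q}(\cH).
\end{equation}
Let $\cH'\subset\cH$ consist of the bimodules $B'$ with
$\dim B'_\dagger<\infty$. It is a Serre subcategory which contains $B$ and is
stable under projective functors. As $\cH$ has finite length, $K_{\Q}(\cH')$
embeds in $K_{\Q}(\cH)$. So \eqref{eq:regular} holds in $K_{\Q}(\cH')$.

The functor $\dagger$ maps $K_{\Q}(\cH')$ equivariantly to the Grothendieck
group of finite dimensional $(\cW,A)$-bimodules with generalized central
character $\lambda$ on the left. This group is $K\otimes K'$, where $K'$ is the
Grothendieck group of finite dimensional right $A$-modules and $W$ acts on the
first factor. The image of \eqref{eq:regular} is
\[
\sum_jbx[L_j]\otimes[L_j^*]=\sum_j[L_j]\otimes[L_j^*].
\]
The classes $[L_j^*]$ are linearly independent, so $bx[L_j]=[L_j]$ for each
$j$. Now take $u=x[L_j]$ in \eqref{eq:gram}.
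\end{proof}

\section{K-theory}

It remains to express the Euler form through cycles. Since $\cB_e$ is compact
and of half the dimension of $X$, two $d$-cycles on $\cB_e$ have an
intersection number in $X$.

\begin{prop}\label{prop:index}
For finite dimensional $A$-modules $N$ and $N'$,
\[
\langle N',N\rangle=(-1)^d\,cc(N')\cdot cc(N).
\]
\end{prop}

\begin{proof}
Cohomology on the noetherian space $X$ commutes with inverting $t$. So
\eqref{eq:sections} gives $R\Gamma(\cA[t^{-1}])=\widehat A_t[t^{-1}]$, and this
ring is flat over $A$. Resolve $N$ by free modules of finite rank. Since $\Loc$
is exact and $X$ has finite cohomological dimension, we get
\[
R\Gamma(\Loc N)=\widehat A_t[t^{-1}]\otimes_AN=N\otimes\C((t)).
\]
Resolving $N'$ in the same way then gives
\begin{equation}\label{eq:generic}
\RHom_{\cA[t^{-1}]}(\Loc N',\Loc N)=\RHom_A(N',N)\otimes\C((t)).
\end{equation}

Choose lattices $\cF'\subset\Loc N'$ and $\cF\subset\Loc N$, and let
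$E=\RHom_{\cA}(\cF',\cF)$. As $X$ is smooth, $\cF'$ locally has a finite free
resolution, lifted from one of $\cF'/t\cF'$. It follows that $E[t^{-1}]$ is the
complex \eqref{eq:generic}. Since the lattices are torsion free, we also have
\[
E\otimes^L_{\C[t]}\C=\RHom_{O_X}(\cF'/t\cF',\cF/t\cF).
\]
This complex has finite dimensional total cohomology, because both sheaves are
supported on the projective variety $\cB_e$. Moreover
$\cF=R\varprojlim\cF/t^n\cF$, so $E$ is derived $t$-complete. By the derived
Nakayama lemma \cite[\S1.6]{KS}, $E$ is a perfect complex of $\C[[t]]$-modules.
Its generic and special fibres thus have the same Euler characteristic:
\[
\langle N',N\rangle=\sum_k(-1)^k\dim\Ext^k_{O_X}(\cF'/t\cF',\cF/t\cF).
\]

We compute the right side by Hirzebruch--Riemann--Roch on a smooth projective
compactification of $X$. The Chern characters of the two sheaves begin in
codimension $d$, with the classes $cc(N')$ and $cc(N)$, and dualizing
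multiplies the first of these by $(-1)^d$. As $\dim X=2d$, no other terms
contribute.
\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{thm:main}]
Let $v=\sum_ia_i[L_i]$ satisfy $cc(v)=0$. Adding terms with coefficient zero,
we may assume that the finite set of simple modules $L_i$ is $C$-stable.
Propositions \ref{prop:dual} and \ref{prop:index} give
\[
a_j=\langle x[L_j],v\rangle=(-1)^d\,cc(x[L_j])\cdot cc(v)=0
\]
for every $j$.
\end{proof}

\section{$W$-Equivariance}

Fix a simple reflection $s$, with simple root $\alpha$. Let $\pi:\cB\to\cP$ be
the corresponding $\mathbb P^1$-bundle over a partial flag variety, and
$\Omega=O(-\alpha)$ its relative cotangent bundle. Consider the diagram
\[
T^*\cB\xleftarrow{\ i\ }Y=\cB\times_{\cP}T^*\cP\xrightarrow{\ q\ }T^*\cP.
\]
Here $i$ embeds $Y$ as a smooth divisor and $q$ is a $\mathbb P^1$-bundle. Both
maps are $G$-equivariant and commute with the moment maps.

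In the convolution construction of Springer's representation
(\cite{KL}, \cite[Chapter 3]{CG}), the reflection $s$ is the sum of the
diagonal and the cycle $[Y\times_{T^*\cP}Y]$; see \cite{DR}. In other words,
\begin{equation}\label{eq:springer}
s-1=i_*q^*q_*i^!\qquad\text{on }H_{top}(\cB_e,\Q),
\end{equation}
where $i^!$ is intersection with $Y$. This is the normalization in which
regular $e$ gives the trivial representation. (For the other normalization, one
twists both actions by the sign character.) The right side of
\eqref{eq:springer} also acts on the top dimensional cycles on
$\Lambda\cong M\times\cB_e$. It commutes with $p^*$, because the diagram is
$M$-equivariant.

We shall show that $s-1$ acts on $K$ by the $D$-module version of the same
correspondence.

\subsection{Translation Functors on the Flag Variety}

Let $\cM$ be a module over $\cD^0=\cD_{\cB}$. The center of $U$ acts on
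$O(\eta)\otimes\cM$ as it does on the Verma module of highest weight $\eta$.
For a finite dimensional $\g$-module $V$, the bundle $V\otimes O_{\cB}$ has a
$G$-stable filtration whose quotients are the $O(\nu)$, with $\nu$ running over
the weights of $V$. Translation functors can therefore be applied to the
sheaves of $\g$-modules $O(\eta)\otimes\cM$. They commute with cohomology, and
the results are filtered by the same rule as for Verma modules.

In particular, translation from $0$ to $\lambda$ takes $\cM$ to
$O(\lambda)\otimes\cM$. This functor is an equivalence which commutes with the
wall-crossing functors. It preserves $cc$ by Lemma \ref{lem:compare}, since
tensoring a lattice with a line bundle does not change its cycle. So \emph{we
assume from now on that $\lambda=0$}. As $s\cdot0=-\alpha$, the same rule shows
that $\theta_s\cM$ has a two-step filtration with quotients $\cM$ and
$\Omega\otimes\cM$.

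We write $\pi_+$ for the direct image of $D$-modules, and $\pi^*$ for the exact
inverse image.

\begin{lem}\label{lem:wall}
Let $N$ be a finite dimensional $A$-module. Then the cohomology sheaves of
$\pi^*\pi_+\cM(N)$ are of the form $\cM(N_j)$ with $N_j$ finite dimensional,
and
\[
\sum_j(-1)^j[N_j]=(s-1)[N].
\]
\end{lem}

\begin{proof}
Consider the Whittaker modules that correspond to finite dimensional
$\cW$-modules with generalized central character $0$. They are closed under
subquotients and extensions, and a bounded complex whose cohomology is of this
kind has a class in $K$.

Put $\cM=\cM(N)$. The complexes $R\Gamma(\cM)$ and $R\Gamma(\theta_s\cM)$ are
the Whittaker modules of $N$ and $\theta_sN$. By the filtration of
$\theta_s\cM$, the cohomology of $\Omega\otimes\cM$ is of the above kind, and
\[
[R\Gamma(\Omega\otimes\cM)]=[\theta_sN]-[N]=s[N].
\]

Now $\pi_+\cM$ is $R\pi_*$ of the relative de Rham complex
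$\cM\to\Omega\otimes\cM$, placed in degrees $-1$ and $0$. This description is
$\g$-linear, because $\pi$ is $G$-equivariant. Since
$R\pi_*O_{\cB}=O_{\cP}$, we get
\[
R\Gamma(\cB,\pi^*\pi_+\cM)=R\Gamma(\cP,\pi_+\cM)
=\mathrm{Cone}\bigl(R\Gamma(\cM)\to R\Gamma(\Omega\otimes\cM)\bigr).
\]
This complex has cohomology of the above kind, and its class is $s[N]-[N]$. By
the Beilinson--Bernstein theorem, its cohomology modules localize to the
cohomology sheaves of $\pi^*\pi_+\cM$.
\end{proof}

\subsection{Compatibility}

\begin{lem}\label{lem:laumon}
In the notation of Lemma \ref{lem:wall},
\[
\sum_j(-1)^jcc(N_j)=i_*q^*q_*i^!\,cc(N).
\]
\end{lem}

\begin{proof}
The functors $\pi_+$ and $\pi^*$ are defined for $\cD_t$-modules by replacing
the transfer bimodules with their Rees modules for the order filtration, with
parameter $t^2$. Both preserve coherence. For $\pi^*$ this holds because $\pi$
is smooth. For $\pi_+$ it is enough to check it on a module induced from a
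vector bundle $\mathcal V$, whose direct image is induced from
$R\pi_*(\Omega\otimes\mathcal V)$.

Choose a lattice $\cF\subset\cM(N)^\gamma$ and put $E=\pi^*\pi_+\cF$. Since
$\pi$ is $G$-equivariant, $\pi^*\pi_+$ commutes with translation by
$\gamma(t)^{-1}$. Hence
\[
H^j(E)[t^{-1}]=\cM(N_j)^\gamma.
\]
Modulo $t$, the transfer bimodules for $\pi_+$ and $\pi^*$ are
$\Omega\otimes O_Y$ and $O_Y$ respectively. Hence
\[
E\otimes^L_{\C[t]}\C=i_*q^*Rq_*\bigl(\Omega\otimes Li^*(\cF/t\cF)\bigr).
\]
This complex is supported on $\Lambda=\mu^{-1}(M\chi)$, because $i$ and $q$
commute with the moment maps.

Filter the Grothendieck groups of coherent sheaves by dimension of support. On
leading terms, $Li^*$, $Rq_*$, $q^*$ and $i_*$ act as the corresponding
operations on cycles, and tensoring with a line bundle acts as the identity
\cite[Chapters 15 and 18]{F}. Taking top dimensional cycles in
\eqref{eq:sigma}, we obtain
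\[
\sum_j(-1)^jCC(\cM(N_j)^\gamma)=i_*q^*q_*i^!\,CC(\cM(N)^\gamma).
\]
By Lemma \ref{lem:compare}, this is the pullback under $p$ of the required
identity.
\end{proof}

Lemmas \ref{lem:wall} and \ref{lem:laumon}, together with \eqref{eq:springer},
give
\[
cc\bigl((s-1)[N]\bigr)=(s-1)\,cc(N).
\]
The simple reflections generate $W$, so $cc$ is equivariant. This completes the
proof of Theorem \ref{thm:main}.

\end{document}
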